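# Exact Multifractal Dimensions of the Many-Body Non-Hermitian Skin Effect: From Spectral Winding to Fermi Seas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Multifractality of many-body skin modes has been inferred from diagonalization of short chains and modeled by a single particle on a tree. We derive it rigorously in the many-body Hilbert space itself. We consider single-band free fermions with finite-range hopping whose periodic spectrum consists of non-nested loops. We prove that every Slater eigenstate of the open chain becomes a Fermi sea in phase space, whose shape is the harmonic measure of the occupied energies. This determines the dimensions $D_q$ for all $q>0$. Typical eigenstates have $D_q>0$ if and only if both signs of the spectral winding number occur. For a half-filled chain with a symmetric figure-eight spectrum, they have $D_{1/2}\simeq0.841$, $D_2=1/(2\ln2)$ and $D_\infty=1/2$ at any nonzero nonreciprocity. We also prove that these dimensions survive a random many-body coupling that produces Ginibre spectral statistics.

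## 1. Introduction

Nonreciprocal hopping drives the eigenstates of an open chain to its edges [1]. This non-Hermitian skin effect is well understood for one particle, where the winding number of the periodic spectrum selects the edge [2]. If both signs of the winding number occur, modes accumulate at both edges, and the skin effect is called bipolar [3].

At finite density, one may ask how a skin mode is spread over the exponentially many configurations, and what controls this spreading. These are the guiding questions of Hamanaka's review [4]. Its answer is that many-body skin modes are multifractal, and that this is compatible with random-matrix spectral statistics. The evidence is a diagonalization of up to 15 spins [5] and an exact solution for one particle on a Cayley tree, which stands in for the many-body Hilbert space [6]. We know of no derivation of nontrivial multifractal dimensions for the typical many-body skin modes of a local Hamiltonian.

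More is known about densities. Mu et al. found a real-space Fermi surface in the Hatano–Nelson chain [7], and Dóra and Moca obtained its ground-state profile at weak nonreciprocity by bosonization [8]. The closest rigorous result is due to Liu, Li and Batchelor [9]. They show that typical half-filled eigenstates of this chain approach a domain wall, which implies $D_1=0$. Their bounds on entropy are upper bounds, and do not determine a nonzero dimension.

Here we determine $D_q$ in the thermodynamic limit for a class of local fermion chains, at every filling and for every distribution of occupied energies. Table 1 summarizes the results. The chains are quadratic, apart from the random coupling added in Sec. 5. The nonintegrable spin chain of Refs. [4,5] is covered only in its Hatano–Nelson limit.

**Table 1.** Hilbert-space occupation of many-body skin modes.

| Skin effect | Eigenstates | Result |
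|---|---|---|
| One edge | Typical | $D_q=0$ |
| Both edges | Typical | $D_q>0$; multifractal for a figure-eight spectrum |
| One edge (Hatano–Nelson) | Ground state or finite temperature | Multifractal |
| Either | Typical, randomly coupled | $D_q$ unchanged; compatible with Ginibre statistics |

Section 2 shows that the dimensions of a Fermi sea are determined locally. Section 3 identifies the Fermi sea of each skin mode. Section 4 evaluates the dimensions, Sec. 5 treats spectral statistics, and Sec. 6 concludes.

## 2. Multifractal analysis

### 2.1 Definitions

For a normalized state $\Psi$ of fermions on $L$ sites, with amplitudes $\Psi_\sigma$ in the occupation basis, the participation entropy is

$$S_q(\Psi)=\frac{1}{1-q}\ln\sum_\sigma|\Psi_\sigma|^{2q}=\frac{2q}{1-q}\ln\|\Psi\|_{2q},\qquad 0<q\le\infty. \tag{1}$$

The cases $q=1,\infty$ are defined as limits. For $N$ particles with $N/L\to\nu\in(0,1)$, we set

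$$D_q=\lim_{L\to\infty}\frac{S_q}{\ln\binom LN}=\lim_{L\to\infty}\frac{S_q}{L\,\mathsf h(\nu)},\qquad \mathsf h(\nu)=-\nu\ln\nu-(1-\nu)\ln(1-\nu).$$

We call the state multifractal if $0<D_q<1$ and $D_q$ depends on $q$.

A normalized Slater determinant is fixed, up to a phase, by the orthogonal projector $P$ onto the span of its orbitals. This holds even if the orbitals are not orthogonal. We write $S_q(P)$ for its entropy and define its phase-space symbol

$$W_P(x,p)=\sum_d P_{j+d,j}\,e^{-ipd},\qquad j=\lceil xL\rceil,\quad 0<x\le1,$$

with matrix elements outside the chain set to zero. Phase space carries the measure $dx\,dp/2\pi$, so that

$$\iint W_P=\|W_P\|_{L^2}^2=\frac{\operatorname{tr}P}{L},\qquad \|W_P-W_{P'}\|_{L^2}^2=\frac{\|P-P'\|_{\rm HS}^2}{L}. \tag{2}$$

Here HS denotes the Hilbert–Schmidt norm.

### 2.2 Stability of multifractal dimensions

For $q\ne1$, the sum in Eq. (1) can be dominated by configurations of exponentially small total weight. We nevertheless show that a subextensive number of excitations cannot change $D_q$.

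Let $\Phi$ be the Slater determinant of $P$, and choose an orthonormal basis of occupied and empty orbitals. Let $d_\alpha$ create orbital $\alpha$ if it is occupied, and annihilate it otherwise. Then $\hat N_{\rm ex}=\sum_\alpha d_\alpha^\dagger d_\alpha$ counts particles and holes relative to $\Phi$. For sequences of normalized states indexed by $L$, we say that $\Psi$ is *close* to $\Phi$ if

$$\frac1L\ln\big\|\mathbf 1(\hat N_{\rm ex}>\epsilon L)\,\Psi\big\|\to-\infty\quad\text{for every }\epsilon>0. \tag{3}$$

**Lemma 1.** *(a) If $\Psi$ is close to $\Phi$, then $S_q(\Psi)-S_q(\Phi)=o(L)$ for every $q\neq1$.*

*(b) If $\|P-P'\|_{\rm HS}^2=o(L)$, then the Slater determinant $\Phi'$ of $P'$ is close to $\Phi$. Moreover, $S_q(P')-S_q(P)=o(L)$ for every $q$, uniformly for $q\ge1/2$.*

*Proof.* (a) Fix $\epsilon<1/6$, and put $k=\lfloor\epsilon L\rfloor$ and $M=\sum_{i\le3k}\binom Li\le e^{L\mathsf h(3\epsilon)}$. A polynomial $X$ of degree at most $3k$ in fermion operators has at most $M$ nonzero entries in each row and column of the occupation basis. Each entry is bounded by $\|X\|$. The Schur test for $2q\ge1$, and subadditivity of $|\cdot|^{2q}$ for $2q<1$, give

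$$\|X\psi\|_{2q}\le M^{\max(1,\,1/(2q))}\,\|X\|\,\|\psi\|_{2q}. \tag{4}$$

Truncate $\Psi$ to at most $k$ excitations:

$$\Psi'=X\Phi,\qquad X=\sum_{|S|\le k}a_Sd_S^\dagger,\qquad d_S^\dagger=\prod_{\alpha\in S}d_\alpha^\dagger .$$

Then $\|X\|\le M$. Since $\|\Psi\|_{2q}\ge2^{-L/2}$, Eq. (3) gives $\|\Psi'\|_{2q}/\|\Psi\|_{2q}\to1$.

For large $L$ some $S$ has $|a_S|\ge1/(2M)$. The operator

$$Y=a_S^{-1}\prod_{i=1}^k\Big(1-\frac{\hat N_{\rm ex}}{i}\Big)\,d_S$$

satisfies $Y\Psi'=\Phi$, because the product removes all components with $1,\dots,k$ excitations. It has degree at most $3k$. The product has norm $\binom{L-1}{k}\le M$, so $\|Y\|\le2M^2$. Applying Eq. (4) to $X$ and $Y$ yields

$$|S_q(\Psi)-S_q(\Phi)|\le C_q\,[L\,\mathsf h(3\epsilon)+1].$$

Now let $\epsilon\to0$.

(b) The number $\hat N_{\rm p}$ of particles in the range of $1-P$ obeys, for $t>0$,

$$\langle\Phi'|e^{t\hat N_{\rm p}}|\Phi'\rangle=\det\big[1+(e^t-1)P'(1-P)P'\big]\le\exp\big(e^t\|P-P'\|_{\rm HS}^2\big).$$

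The same bound holds for the number of holes. Hence

$$\|\mathbf 1(\hat N_{\rm ex}>\epsilon L)\Phi'\|^2\le2\exp\big(-t\epsilon L/2+e^t\|P-P'\|_{\rm HS}^2\big). \tag{5}$$

As $t$ is arbitrary, $\Phi'$ is close to $\Phi$, and part (a) applies.

For the uniform statement, which includes $q=1$, we construct a unitary that takes $\Phi$ to $\Phi'$ and has $\ell^1$ and $\ell^\infty$ operator norms at most $Z=e^{o(L)}$. The ranks differ by at most $\|P-P'\|_{\rm HS}^2=o(L)$. We equalize them with $o(L)$ unitaries $d_\alpha+d_\alpha^\dagger$, whose product is controlled by Eq. (4).

For equal ranks, rotation through the principal angles gives a one-particle unitary $u$ with $uPu^\dagger=P'$ and $\|u-1\|_{\rm HS}^2\le2\|P-P'\|_{\rm HS}^2$. Each column of its second quantization is a Slater determinant whose projector lies within $2\|u-1\|_{\rm HS}$ of that of a basis configuration. By part (a) at $q=1/2$, the largest $\ell^1$ norm of a column is $e^{o(L)}$. The same holds for rows.

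Riesz–Thorin interpolation with $\ell^2$ bounds the $\ell^{2q}$ norms of this unitary and its inverse by $Z^{|1-q|/q}$. Equation (1) then gives $|S_q(P')-S_q(P)|\le2\ln Z$ for all $q\ge1/2$. ∎

### 2.3 Multifractality of Fermi seas

For a finite union $A$ of momentum arcs, let $P^A_\ell$ project onto the plane waves of an $\ell$-site ring with momenta in $A$. For a phase-space region $\mathcal F$, let $\mathcal F_x=\{p:(x,p)\in\mathcal F\}$.

**Lemma 2.** *The limit $s_q(A)=\lim_{\ell\to\infty}S_q(P_\ell^A)/\ell$ exists. It is uniformly continuous in $A$ with respect to the measure of the symmetric difference, and so extends to measurable $A$. If $W_P\to\mathbf 1_{\mathcal F}$ in $L^2$, then*

$$\frac{S_q(P)}{L}\to\int_0^1s_q(\mathcal F_x)\,dx, \tag{6}$$

*and this limit is continuous at $q=1$.*

*Proof.* Lemma 1(b) holds for all sequences. Hence, for every $\epsilon>0$, there is $\delta>0$ such that, for large $L$,

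$$\|W_P-W_{P'}\|_{L^2}<\delta\quad\Longrightarrow\quad|S_q(P)-S_q(P')|<\epsilon L. \tag{7}$$

The symbol of $P^A_\ell$ converges weakly to $\mathbf 1_{[0,1]\times A}$, by Riemann sums. Its norm also converges, by Eq. (2), so the convergence is strong.

Tile a long chain with copies of $P_\ell^A$, leaving any remaining sites empty. For large $\ell$, the resulting symbol is near that of $P_L^A$, and the entropy is additive over the tiles. Equation (7) therefore shows that $S_q(P_\ell^A)/\ell$ is a Cauchy sequence. Applied to $P_L^A$ and $P_L^{A'}$, it gives the continuity in $A$.

For Eq. (6), approximate $\mathcal F$ in measure by a finite union of rectangles. Apply Eq. (7) to $P$ and the corresponding direct sum of ring projectors on macroscopic segments. All limits are uniform for $q\ge1/2$, which gives the continuity at $q=1$. ∎

A formula of this kind for the Shannon entropy of the Plancherel measure is due to Bufetov [10]. A local-density estimate for nonstabilizerness was tested numerically in Ref. [9].

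If $A$ has measure $2\pi\rho$, then

$$s_q(A)=s_q(A^c),\qquad\tfrac12\mathsf h(\rho)\le s_q(A)\le\mathsf h(\rho). \tag{8}$$

The identity holds because complementary minors of a unitary matrix have equal modulus. The upper bound counts configurations. For the lower bound, a configuration probability is a principal minor of $P_\ell^A$, and also one of $1-P_\ell^A$. With $n$ particles, Hadamard's inequality bounds it by both $(n/\ell)^n$ and $(1-n/\ell)^{\ell-n}$.

When $A$ is a single arc, we write $s_q(\rho)$. The probabilities are then those of the XX ground state, which form the Dyson–Gaudin gas and have been studied in Refs. [11,12]. For $0<\rho\le1/2$,

$$s_2(\rho)=\rho(1-\ln2\rho)=\frac1\pi\int_0^{\pi\rho}\ln\frac{\pi}{2k}\,dk,\qquad s_{1/2}(\rho)=\frac1\pi\int_0^{\pi\rho}\ln\cot\frac k2\,dk. \tag{9}$$

The first value follows from Gaudin's identity $\sum_\sigma|\Psi_\sigma|^4=(2n)!/[n!(2\ell)^n]$, valid for $2(n-1)<\ell$ [11].

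For the second, take $n$ even and shift the momenta to $\pm\pi/\ell,\dots,\pm(n-1)\pi/\ell$. All amplitudes then share one phase. By de Bruijn's formula [13], their sum is the Pfaffian of

$$\frac1\ell\sum_{j,j'}\operatorname{sgn}(j'-j)\,e^{ikj+ik'j'}=i\cot(k'/2)\,\delta_{k+k',0}.$$

Thus $\sum_\sigma|\Psi_\sigma|=\prod_{k>0}\cot(k/2)$, which gives the stated integral.

Since $\cot(k/2)>\pi/(2k)$ on $(0,\pi/2)$, we obtain

$$s_2(\rho)<s_{1/2}(\rho)\qquad(0<\rho<1). \tag{10}$$

Also $s_{1/2}(\rho)\le2C_{\rm Cat}/\pi<\ln2$, where $C_{\rm Cat}\simeq0.916$ is Catalan's constant. Monotonicity of $s_q$ and convexity of $(1-q)s_q$ then give $s_q(\rho)<\ln2$ for every $q>0$. Finally, the alternating configuration at half filling has probability $2^{-\ell/2}$, so Eq. (8) gives $s_\infty(1/2)=\frac12\ln2$.

## 3. Many-body skin modes in phase space

### 3.1 Model

We consider the open chain

$$H=\sum_{i,j=1}^LT_{ij}\,c_i^\dagger c_j,\qquad T_{ij}=t_{j-i},\qquad E(z)=\sum_{m=-r}^{r'}t_mz^m, \tag{11}$$

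with complex hoppings, $r,r'\ge1$ and $t_{-r}t_{r'}\ne0$. The periodic spectrum is the curve $\mathcal C=\{E(e^{ip})\}$.

Call a momentum $p$ *regular* if $E'(e^{ip})\ne0$, no other momentum has the same energy, and this energy lies on the boundary of the unbounded component of $\mathbb C\setminus\mathcal C$.

**Assumption.** All but finitely many momenta are regular.

This allows any simple loop or figure eight traversed once, and chains of several lobes. It excludes nested loops and curves that retrace themselves.

Let $\Omega$ be the union of the bounded components of $\mathbb C\setminus\mathcal C$, which we call lobes. They are finite in number and simply connected. The winding number $w(\lambda)$ equals the number of roots of $E(z)=\lambda$ in the unit disk, minus $r$. At a regular momentum, the curve separates the exterior from one lobe, so each lobe has $w=\pm1$.

Let $I_\pm$ be the set of regular momenta adjacent to a lobe with $w=\pm1$. These sets are finite unions of arcs. Near $e^{ip}$, the lobe is the image of the side $|z|<1$ for $p\in I_+$, and of the side $|z|>1$ for $p\in I_-$.

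Every $N$-dimensional invariant subspace $V$ of $T$ gives a Slater determinant that is a right eigenstate of $H$. These are our many-body skin modes. If the many-body spectrum is simple, they are all the eigenstates. Superpositions within degenerate levels are considered in Sec. 5.

We use two classical results on banded Toeplitz matrices [14].

- **(T1)** (Baxter; Gohberg and Feldman.) If a Laurent polynomial has no zero on the unit circle and has winding number zero, its $L\times L$ Toeplitz matrices are invertible for large $L$, with inverses bounded uniformly in $L$. By perturbation, this is uniform over compact families of such symbols.
- **(T2)** (Schmidt and Spitzer; Hirschman.) The eigenvalue distribution of $T$ converges weakly to a probability measure $\mu_0$ without atoms. It is supported where $|z_r|=|z_{r+1}|$, with the roots of $E(z)=\lambda$ ordered by modulus.

In the exterior of $\mathcal C$ we have $|z_r|<1<|z_{r+1}|$. At a regular point of $\mathcal C$ we have $|z_r|\le1\le|z_{r+1}|$, with exactly one root on the unit circle. Neither kind of point lies in the support, so $\mu_0(\Omega)=1$.

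### 3.2 Occupation profile

Let $G$ be the Dirichlet Green function of $\Omega$, normalized by $G(\lambda,\zeta)\simeq-\ln|\lambda-\zeta|$, and equal to zero between different lobes. For a measure $\mu$ on $\Omega$, define

$$n(p)=\int\kappa(p,\zeta)\,d\mu(\zeta),\qquad\kappa(p,\zeta)=\lim_{s\downarrow0}\frac{G(E(e^{ip\mp s}),\zeta)}{s}\quad(p\in I_\pm). \tag{12}$$

Here $\kappa(p,\zeta)\,dp/2\pi$ is harmonic measure, the distribution of the point where a Brownian motion started at $\zeta$ first hits $\mathcal C$. In particular, $\int n\,dp/2\pi=\mu(\Omega)$.

**Theorem 1.** *Take any sequence of skin modes whose occupied energies $\lambda_k$, the eigenvalues of $T|_V$, satisfy $L^{-1}\sum_k\delta_{\lambda_k}\to\mu$ weakly. Let $P$ be the orthogonal projector onto $V$. Then $n\le1$ almost everywhere, and $W_P\to\mathbf 1_{\mathcal F}$ in $L^2$, where*

$$\mathcal F=\{(x,p):p\in I_+,\ x<n(p)\}\cup\{(x,p):p\in I_-,\ x>1-n(p)\}. \tag{13}$$

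*For $0<\nu<1$ and every $0<q\le\infty$,*

$$D_q=\frac1{\mathsf h(\nu)}\int_0^1s_q(\mathcal F_x)\,dx. \tag{14}$$

Thus the particles of momentum $p$ fill a fraction $n(p)$ of the chain, packed against the edge selected by the winding number. The density profile is $\rho(x)=|\mathcal F_x|/2\pi$. Every sequence of skin modes has a subsequence to which the theorem applies.

We prove that $V$ contains no wave packet outside $\mathcal F$, and then count states. Since $\mu\le\mu_0$, we have $\mu(\Omega)=\nu$. Choose a compact set $\Lambda\subset\Omega$ with $\mu(\partial\Lambda)=0$ and $\mu(\Lambda)$ arbitrarily near $\nu$. Let $\tilde V\subset V$ be the spectral subspace for the energies in $\Lambda$, with orthogonal projector $\tilde P$, and set

$$U(\lambda)=\int_\Lambda G(\lambda,\zeta)\,d\mu(\zeta).$$

### 3.3 Contour representation

Let $\Gamma$ consist of one smooth Jordan curve in each lobe, enclosing $\Lambda$ and avoiding the critical values of $E$.

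**Lemma 3.** *For large $L$, every unit vector $v\in\tilde V$ has the form*

$$v(j)=\oint_\Gamma\frac{d\lambda}{2\pi i}\,\alpha(\lambda)\sum_{z:E(z)=\lambda}a_z\,z^j\qquad(1\le j\le L), \tag{15}$$

*where, uniformly in $v$ and $\lambda\in\Gamma$,*

$$|\alpha(\lambda)|\le e^{LU(\lambda)+o(L)},\qquad|a_z|\le C\min(1,|z|^{-L}). \tag{16}$$

*Proof.* Put $y(\lambda)=(\lambda-T|_{\tilde V})^{-1}v$, so that $v=\oint_\Gamma y(\lambda)\,d\lambda/2\pi i$.

*Growth of $y$.* We use the Bernstein–Walsh argument [15]. Choose Jordan domains $\Omega_\epsilon$ decreasing to $\Omega\cup\mathcal C$, with Green functions $G_\epsilon$. By (T1), $\|y\|\le C_\epsilon$ on $\partial\Omega_\epsilon$. Since $y(\lambda)\prod_{\lambda_k\in\Lambda}(\lambda-\lambda_k)$ is a polynomial, the function

$$\ln\|y(\lambda)\|-\sum_{\lambda_k\in\Lambda}G_\epsilon(\lambda,\lambda_k)$$

is subharmonic in $\Omega_\epsilon$. It is therefore at most $\ln C_\epsilon$.

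By the Assumption, the interior of $\Omega\cup\mathcal C$ is exactly $\Omega$. Carathéodory's kernel theorem [16] then shows that the Riemann maps from the disk onto $\Omega_\epsilon$, centered at $\lambda\in\Omega$, converge locally uniformly to the Riemann map of the lobe containing $\lambda$. Hence $G_\epsilon\downarrow G$ within a lobe. A point of another lobe has preimages tending to the unit circle, so $G_\epsilon\downarrow0$ between lobes. By Dini's theorem, the convergence is uniform on $\Gamma\times\Lambda$. Taking $L\to\infty$ and then $\epsilon\to0$ gives

$$\|y(\lambda)\|\le e^{LU(\lambda)+o(L)}\qquad(\lambda\in\Gamma).$$

*Removal of the regular part.* Consider a lobe with $w=1$. Delete the last row of $\lambda-T$, and split the result into its first column $b_\lambda$ and a square matrix $M_\lambda$. The matrix $M_\lambda$ is Toeplitz, with symbol $z^{-1}(\lambda-E(z))$ of winding number zero. By (T1), $M_\lambda^{-1}$ is holomorphic and uniformly bounded on and inside this part of $\Gamma$.

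Let $v'$ be $v$ without its last entry. The first $L-1$ rows of $(\lambda-T)y=v$ give

$$y=\alpha(\lambda)\,u_\lambda+(0,M_\lambda^{-1}v'),\qquad u_\lambda=(1,-M_\lambda^{-1}b_\lambda),$$

where $\alpha(\lambda)$ is the first entry of $y$. The second term is holomorphic and integrates to zero. For a lobe with $w=-1$, we reflect the chain and use the last entry of $y$.

*Expansion of $u_\lambda$.* In both cases $\|u_\lambda\|\le C$, and $u_\lambda$ solves the homogeneous bulk recurrence in rows $r+1,\dots,L-r'$. Thus $u_\lambda(j)=\sum_za_zz^j$ on the whole chain. The roots are distinct and nonzero on the compact set $\Gamma$. Inverting a Vandermonde matrix on the first $r+r'$ sites gives $|a_z|\le C$. Doing so on the last $r+r'$ sites gives $|a_zz^L|\le C$. ∎

### 3.4 Decay outside the Fermi sea

Fix a small $\delta>0$ and put $m=\lfloor\delta L\rfloor$. Define a normalized wave packet centered at $j=\lceil xL\rceil$ by

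$$\chi_{x,p}(j+l)=\phi_l\,e^{ipl},\qquad\phi_l\propto\binom{2m}{m+l},\qquad|l|\le m.$$

**Lemma 4.** *If $p\in I_+$ and $n(p)+3\delta<x<1-2\delta$, then $\|\tilde P\chi_{x,p}\|\to0$. The same holds for $p\in I_-$, with $x$ replaced by $1-x$ in the condition.*

*Proof.* By reflection, it suffices to treat $p\in I_+$. The binomial theorem gives

$$\langle\chi_{x,p},z^{\bullet}\rangle=\Big(\sum_l\phi_l\Big)z^j\Big[\frac{(1+ze^{-ip})^2}{4ze^{-ip}}\Big]^m.$$

With Eq. (16) and $j+m\le L$, it follows that

$$|a_z\langle\chi_{x,p},z^\bullet\rangle|\le C\sqrt L\,\theta(z)^{2m}\min(1,|z|)^{j-m},\qquad\theta(z)=\frac{|1+ze^{-ip}|}{2\max(1,|z|)}. \tag{17}$$

The function $\theta$ is continuous on the Riemann sphere and at most $1$, with equality only at $z=e^{ip}$.

Choose a small disk $\mathcal B$ about $e^{ip}$ in which $E(z)\in\Omega$ holds exactly when $|z|<1$. There $U(E(z))$ is harmonic and vanishes on the unit circle, so it extends smoothly by reflection. Its inward derivative at $e^{ip}$ is at most $n(p)$, by Eq. (12). After shrinking $\mathcal B$,

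$$U(E(z))\le[n(p)+\delta]\ln(1/|z|)\qquad(z\in\mathcal B,\ |z|<1). \tag{18}$$

Outside $\mathcal B$ we have $\theta\le e^{-b}$ for some $b>0$. Since $U$ tends to zero at $\mathcal C$, we can now choose $\Gamma$ so that $U\le b\delta$ on $\Gamma$.

Insert Eq. (15) into $\langle\chi_{x,p},v\rangle$. A root outside $\mathcal B$ contributes at most

$$e^{b\delta L-2bm+o(L)}=e^{-b\delta L+o(L)}.$$

A root inside $\mathcal B$ satisfies $|z|\le e^{-b'}$ for some $b'>0$, because $\Gamma$ is a compact subset of $\Omega$. By Eqs. (16)–(18), it contributes at most

$$e^{o(L)}\,|z|^{\,j-m-[n(p)+\delta]L}\le e^{-b'\delta L+o(L)}.$$

Both bounds are uniform over unit vectors $v\in\tilde V$. ∎

### 3.5 Proof of Theorem 1

The Husimi function $Q_P(x,p)=\|P\chi_{x,p}\|^2$ lies in $[0,1]$. Its Fourier coefficients are

$$\int Q_P\,e^{ipd}\,\frac{dp}{2\pi}=\sum_l\phi_l\phi_{l+d}\,P_{j+l+d,\,j+l}.$$

For fixed $d$, the weights $\phi_l\phi_{l+d}$ have total mass tending to one and concentrate on $|l|=o(L)$. Testing against continuous functions of $x$ shows that $Q_P-W_P\to0$ weakly in $L^2$, for every $\delta$. The same holds for $\tilde P$.

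Let $W$ be a weak limit point of $W_P$. Along a further subsequence, $W_{\tilde P}$ has a weak limit $\tilde W$. Since $\tilde P\le P$,

$$0\le\tilde W\le W\le1,\qquad\iint W=\nu,\qquad\iint\tilde W=\mu(\Lambda).$$

Lemma 4 and dominated convergence, followed by $\delta\to0$, show that $\tilde W=0$ almost everywhere outside $\mathcal F$. Letting $\mu(\Lambda)\to\nu$, we obtain

$$\nu\le\iint_{\mathcal F}W\le\iint_{\mathcal F}1=\int\min(n,1)\frac{dp}{2\pi}\le\int n\,\frac{dp}{2\pi}=\nu.$$

All these inequalities are equalities, so $n\le1$ and $W=\mathbf 1_{\mathcal F}$ almost everywhere. By Eq. (2), $\|W_P\|_{L^2}^2\to\nu=\|\mathbf 1_{\mathcal F}\|_{L^2}^2$, and the convergence is strong. Lemma 2 gives Eq. (14). ∎

## 4. Exact multifractal dimensions

### 4.1 Typical eigenstates

Choose the occupied set $K$ uniformly among the $N$-element subsets of the $L$ eigenvalues, counted with multiplicity. For any bounded test function $F$, the variance of $L^{-1}\sum_{k\in K}F(\lambda_k)$ is $O(1/L)$. By (T2), there are therefore families $\mathcal T_L$, containing a fraction of all occupied sets that tends to one, along which the distribution of occupied energies always converges to $\nu\mu_0$. We call the corresponding skin modes *typical*.

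**Theorem 2.** *Typical skin modes have*

$$D_q=\frac{2\min(\nu,1-\nu)}{\mathsf h(\nu)}\,s_q(I_+)\qquad(0<q\le\infty). \tag{19}$$

*Hence $D_q>0$ if and only if both winding numbers $\pm1$ occur. If both occur and $I_+$ is a single arc up to finitely many points, as for any figure-eight spectrum, the typical skin modes are multifractal.*

*Proof.* Apply Theorem 1 to the filled band, where $\mu=\mu_0$. The function $n$ is at most one and has mean one, so $n=1$ almost everywhere. By linearity of Eq. (12), typical modes have $n=\nu$.

Put $x_0=\min(\nu,1-\nu)$. Up to null sets, $\mathcal F_x=I_+$ for $x<x_0$ and $\mathcal F_x=I_-$ for $x>1-x_0$. In between, $\mathcal F_x$ is empty or full. Equations (8) and (14) give Eq. (19) and the criterion for positivity.

For a single arc, Eq. (10) gives $D_2<D_{1/2}$. Finally, $D_q<1$ because $s_q<\ln2$ and $2x_0\ln2\le\mathsf h(\nu)$. ∎

On the Cayley tree, the dimensions vary with the strength of the nonreciprocity [6]. Equation (19) instead depends only on the filling and on which momenta belong to lobes of each orientation.

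### 4.2 A bipolar chain

For $t,\gamma>0$, consider

$$H=t\sum_j\big(c_j^\dagger c_{j+1}+c_{j+1}^\dagger c_j\big)+\gamma\sum_j\big(c_j^\dagger c_{j+2}-c_{j+2}^\dagger c_j\big). \tag{20}$$

The periodic spectrum $2t\cos p+2i\gamma\sin2p$ is a figure eight whose only double point comes from $p=\pm\pi/2$. Thus $I_+=(-\pi/2,\pi/2)$. At half filling, typical skin modes have $D_q=s_q(1/2)/\ln2$ for every $\gamma>0$. In particular,

$$D_{1/2}=\frac{2C_{\rm Cat}}{\pi\ln2}\simeq0.841,\qquad D_2=\frac1{2\ln2}\simeq0.721,\qquad D_\infty=\frac12. \tag{21}$$

These states lie in the middle of the many-body spectrum, yet they have exactly the multifractal dimensions of the XX ground state.

### 4.3 Hatano–Nelson model

Take $E(z)=t_{\rm L}z+t_{\rm R}/z$, with positive hoppings and $\sqrt{t_{\rm R}/t_{\rm L}}=e^{-g}<1$. The periodic spectrum is the ellipse $2\sqrt{t_{\rm L}t_{\rm R}}\cos(p-ig)$, and $I_+$ is the whole circle. Typical modes therefore have $D_q=0$ for all $q>0$ and all fillings. For $\nu=1/2$ and $q\ge1$, this also follows from Ref. [9].

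Theorem 1 determines the other modes as well. Let the open-chain energies $2\sqrt{t_{\rm L}t_{\rm R}}\cos k$ be occupied with density $f(k)\in[0,1]$, and put $f_m=\pi^{-1}\int_0^\pi f(k)\cos mk\,dk$. Harmonic measure reproduces the values of polynomials. For the Chebyshev polynomials this reads

$$\int n(p)\cos[m(p-ig)]\,\frac{dp}{2\pi}=f_m.$$

Taking real and imaginary parts gives

$$n(p)=\nu+2\sum_{m\ge1}\frac{f_m}{\cosh mg}\cos mp. \tag{22}$$

By Eqs. (8) and (14), $D_q>0$ exactly when $f$ is not constant. Since $n$ is strictly positive, $\rho(x)=1$ near the left edge. Strict concavity of $\mathsf h$ then gives $D_q<1$.

Suppose that $f$ is monotone and not constant. This includes the ground state and all Fermi–Dirac occupations at finite temperature. Equation (22) convolves the even extension of $f$ with the kernel $1+2\sum_m\cos(mp)/\cosh(mg)$. This kernel is a rescaled Jacobi function $\operatorname{dn}$, which is even and decreases on $[0,\pi]$. Hence $n$ is monotone on $[0,\pi]$, and each $\mathcal F_x$ is an arc. Equation (10) shows that *all these modes are multifractal*.

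For decreasing $f$, the integral in Eq. (14) at $q=1/2$ equals $\pi^{-1}\int_0^\pi n(p)\ln\cot(p/2)\,dp$. Increasing $f$ is treated by $p\to\pi-p$. Expanding the logarithm in a Fourier series gives

$$D_{1/2}=\frac2{\mathsf h(\nu)}\Bigg|\sum_{m=1,3,5,\dots}\frac{f_m}{m\cosh mg}\Bigg|. \tag{23}$$

As a check, consider the ground state at small $g$. Near a Fermi point, Eq. (22) becomes $n\simeq(2/\pi)\arctan e^{-\pi\Delta p/2g}$, where $\Delta p$ is the distance beyond that point. Solving $x=n(p)$ gives $\rho(x)-\nu\simeq-(2g/\pi^2)\ln\tan(\pi x/2)$. This is the free-fermion case of the bosonization result of Ref. [8].

## 5. Spectral statistics

We now couple the many-body modes at random, in the manner of the non-Hermitian Rosenzweig–Porter model [17]. Assume that $T$ has simple eigenvalues. The normalized skin modes $\Psi_K$ then form a basis, with energies $E_K$ and dual basis $\bar\Psi_K$. Partition $\mathcal T_L$ into blocks $B$, and define

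$$H_\eta=H+\eta\sum_B\sum_{K,K'\in B}\xi_{KK'}\,|\Psi_K\rangle\langle\bar\Psi_{K'}|. \tag{24}$$

The $\xi_{KK'}$ are independent standard complex Gaussian variables, and $\eta>0$ may depend on $L$. This coupling is neither quadratic nor spatially local.

**Theorem 3.** *Suppose that $|E_K-E_{K'}|\le\eta\,e^{CL}$ within each block, for a fixed $C$. With probability tending to one, every right eigenstate of $H_\eta$ in the span of the typical modes has $S_q/\ln\binom LN=D_q+o(1)$, with $D_q$ given by Eq. (19).*

*Proof.* Fix $K_0\in\mathcal T_L$. Theorem 1 and Eq. (2) give $\max_{K\in\mathcal T_L}\|P_K-P_{K_0}\|_{\rm HS}^2=o(L)$. By Eq. (5), all typical modes are uniformly close to $\Psi_{K_0}$.

For a unit coefficient vector $c$, we have $\sum_K|c_K|\le2^{L/2}$. The normalization of $\Psi(c)=\sum_Kc_K\Psi_K$ is therefore also close to $\Psi_{K_0}$, provided that

$$\|\Psi(c)\|\ge e^{-O(L)}. \tag{25}$$

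Lemma 1(a) then proves the claim for $q\ne1$. The case $q=1$ follows from the monotonicity of $S_q$ and the continuity in Lemma 2.

It remains to prove Eq. (25) for all eigenvectors. We use a net argument of the kind employed in Ref. [18]. Almost surely, different blocks share no eigenvalue. For a block of size $n\ge2$, the coefficient vectors are eigenvectors of

$$M=\operatorname{diag}(E_K-E_{K_1})/\eta+\xi,\qquad K_1\in B.$$

With probability at least $1-4^Le^{-L^2}$, all entries of $\xi$ have modulus at most $L$. Then $\|M\|\le R:=e^{CL}+2^LL$ in every block. The functional $c\mapsto\langle\Psi_{K_1},\Psi(c)\rangle$ has norm at least one. Hence there is a deterministic unit vector $e$ with $\|\Psi(c)\|\ge|\langle e,c\rangle|$.

Suppose that $Mc=zc$ and $|\langle e,c\rangle|\le\tau\le1/2$. Projecting $c$ onto $e^\perp$ shows that the $n\times(n-1)$ matrix $(M-z)|_{e^\perp}$ has a singular value at most $4R\tau$. Cover the disk $|z|\le R$ by a net of $O(\tau^{-2})$ points with spacing $R\tau$. At one net point, the smallest singular value is at most $s=5R\tau$.

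For fixed $z$, this requires one column to lie within $\sqrt n\,s$ of the span of the others. The columns are independent Gaussian vectors with identity covariance, and that span has complex codimension at least two. The probability is thus at most $n(\sqrt n\,s)^4$. Summing over net points and blocks gives $O(8^LR^4\tau^2)$. The choice $\tau=4^{-L}R^{-2}$ proves Eq. (25) with probability tending to one. ∎

One admissible choice is a single block with any $\eta\ge e^{-O(L)}$. The dimensions are then unchanged however strongly the typical modes are mixed.

A second choice gives exact random-matrix statistics at arbitrarily weak coupling. Take the chain (20) at half filling, with $\gamma/t$ transcendental. The discriminant of $T/t$ is an integer polynomial in $\gamma/t$ that is nonzero at $\gamma=0$, so $T$ has simple eigenvalues. Since $E(-1/z)=-E(z)$, they come in pairs $\pm\lambda$. There are consequently at most $3^{L/2}$ distinct many-body energies.

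Let the blocks consist of the typical modes of equal energy, so that Theorem 3 applies for every $\eta>0$. Since $1.1\sqrt3<2$, all but a vanishing fraction of the states lie in blocks of size at least $1.1^L$. The spectrum of each block is exactly that of a shifted and rescaled complex Ginibre matrix.

As $\eta\to0$ at fixed $L$, these clusters separate and $H_\eta\to H$ in norm. The complex spacing ratios [19] used in Refs. [4,5] are then those of large Ginibre matrices, while the eigenstates have the dimensions (21). The two properties coexist because the typical skin modes are far from orthogonal: they all lie within $o(L)$ excitations of one Fermi sea, and so do their random superpositions.

## 6. Conclusion and outlook

We have determined the multifractal dimensions of many-body skin modes for a class of local fermion chains. The harmonic measure of the occupied energies fixes the momentum distribution. The winding number fixes the edge against which each momentum is packed. The participation entropy is the integral of the entropies of the resulting local Fermi seas. Typical modes have positive dimensions precisely when the skin effect is bipolar, and these dimensions can coexist with Ginibre statistics.

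Two limitations remain. First, the proof uses winding numbers $\pm1$ in Lemma 3, so nested spectral loops require a new argument. Second, the random coupling of Sec. 5 is nonlocal, and we have not proved multifractality for the locally interacting chain of Refs. [4,5] at generic parameters. Theorem 2 shows that its typical skin modes have $D_q=0$ in the Hatano–Nelson limit. Any multifractality of its typical eigenstates in the thermodynamic limit must therefore depend on the Ising interaction or the transverse field.
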